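\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\el}{\mathscr{L}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the equilibrium fluctuation theorem for the Symmetric Exclusion Process on a compact Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ginkel and Redig proved that the equilibrium density fluctuations of the Symmetric Exclusion Process on a compact Riemannian manifold converge in path space to a generalized Ornstein-Uhlenbeck process. We give a short proof of their theorem under the same assumptions. Conditionally on the stirring process, the fluctuation field is a sum of independent random variables, whose variance converges by a law of large numbers. The classical central limit argument then yields the finite-dimensional distributions, and tightness follows from these by Doob's inequality. No convergence of quadratic variations, martingale central limit theorem or uniqueness theorem for martingale problems is needed.
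\end{abstract}

\section{Introduction}

The large-scale density of a conservative particle system is described to first order by its hydrodynamic limit, and to second order by a fluctuation field. For the Symmetric Exclusion Process on a lattice these are the heat equation and a generalized Ornstein-Uhlenbeck process (see for instance \citet{KL} or the recent notes of \citet{Seth}). Both results carry over to grids that approximate a compact Riemannian manifold. The hydrodynamic limit was obtained by \citet{vGRa} and the equilibrium fluctuations by \citet{vGRb}.

The latter proof uses the standard scheme of \citet[Chapter 11]{KL}. One shows that the quadratic variation of the Dynkin martingale concentrates, and proves tightness with Aldous' criterion. Then one passes two martingales to the limit, which requires fourth moment bounds, and invokes the uniqueness theory of \citet{HS}. A common variant replaces the passage to the limit by the functional central limit theorem for martingales (see \citet{Noz} for a recent example), but it still needs the concentration of the quadratic variation and the solution of the limiting equation. On the torus one can also compare generators, as in \citet{GKa,GKb}, which takes more work and gives rates of convergence.

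In this paper we prove the theorem of \citet{vGRb} without any of these steps. The configuration at time $t$ is the initial configuration rearranged by an independent random permutation, the stirring process of \citet{Har}. Once we condition on the whole stirring process, any linear combination of values of the field, at any number of times, is a weighted sum of the i.i.d.\ initial occupation variables. So it is asymptotically Gaussian as soon as its conditional variance converges to a constant. This is only a law of large numbers, and a crude bound on one martingale proves it. Knowing the Gaussian limit in advance also simplifies the rest. Doob's inequality gives tightness and continuity of the limit together, and the martingale problem is checked by a covariance computation. From the original proof we keep the use of the theorem of \citet{Mit} to pass from test functions to distributions.

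The closest earlier argument that we know is that of \citet{DMF}. Following \citet{Arr}, they condition on the stirring process to prove a one-time central limit theorem for the current through a bond of $\mathbb Z$. \citet{PS} use the same conditioning for moment bounds. We have not seen it applied to the density field. A law of large numbers for stirring on a path graph was proved by \citet{RV}, and our version is obtained by the usual martingale argument for hydrodynamic limits. Deducing tightness from a known Gaussian limit and a maximal inequality is the idea of the classical proof of Donsker's theorem in \citet{Bil}; for martingales see \citet{Ald}.

\subsection*{Overview of the paper}
Section~\ref{sec:prelim} contains the model, the theorem and the two general facts on weak convergence that we quote. The finite-dimensional distributions are treated in section~\ref{sec:stirring} and tightness in section~\ref{sec:tight}. Section~\ref{sec:limit} completes the proof.

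\section{Preliminaries}\label{sec:prelim}
Throughout, $M$ is a compact Riemannian manifold without boundary, $T>0$, $\rho\in(0,1)$ and $\chi=\rho(1-\rho)$.

\subsection*{Definitions}
Let $C^\infty$ be the separable nuclear Fr\'echet space of smooth real functions on $M$, and $(C^\infty)'$ its strong dual. Write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\overline V)$, where $\overline V$ is the normalized volume measure. This space has an orthonormal basis of smooth eigenfunctions of the Laplace-Beltrami operator $\Delta_M$, with nonpositive eigenvalues. The operators $S_t=e^{t\Delta_M}$ form a strongly continuous semigroup of self-adjoint contractions, and
\begin{equation}\label{heat}
S_tf-S_sf=\int_s^t S_u\Delta_Mf\,\dd u\qquad(f\in C^\infty,\ 0\le s\le t).
\end{equation}

For each $N$ we are given a set $G^N\subset M$ of $N$ points and weights $c^N_{xy}=c^N_{yx}\ge0$. Sums over $x$ and $y$ run over $G^N$. Put
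\[
\el^Nf(x)=\sum_y c^N_{xy}(f(y)-f(x)),\qquad \ip fg_N=\frac1N\sum_xf(x)g(x),\qquad \|f\|_N^2=\ip ff_N.
\]
The assumptions of \citet{vGRb} are that $\frac1N\sum_x\delta_x\to\overline V$ weakly and that $\max_x|\el^Nf(x)-\Delta_Mf(x)|\to0$ for every $f\in C^\infty$. We use them only through the consequences
\begin{equation}\label{grid}
\ip fg_N\to\ip fg,\qquad \|\el^Nf-\Delta_Mf\|_N\to0\qquad(f,g\in C^\infty).
\end{equation}
In particular $\|f\|_N\to\|f\|$ and $\|\el^Nf\|_N\to\|\Delta_Mf\|$.

The Symmetric Exclusion Process $(\eta_t)_{t\ge0}$ is the Markov chain on $\{0,1\}^{G^N}$ in which, for each unordered pair $\{x,y\}$, the values at $x$ and $y$ are exchanged at rate $c^N_{xy}$. We take the $\eta_0(x)$ to be i.i.d.\ Bernoulli$(\rho)$. The fluctuation field is
\[
Y^N_t(f)=\frac1{\sqrt N}\sum_xf(x)(\eta_t(x)-\rho),
\]
and $\LL_N$ denotes its law on the Skorokhod space $D([0,T],(C^\infty)')$.

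We construct $\eta$ by stirring. Attach to each pair $\{x,y\}$ a Poisson clock of rate $c^N_{xy}$, the clocks being independent of each other and of $\eta_0$. Let $\sigma_0$ be the identity permutation of $G^N$, and let $\sigma_t$ jump from $\sigma$ to $(x\,y)\circ\sigma$ when the clock of $\{x,y\}$ rings. Such a jump exchanges the values of $\eta_0\circ\sigma^{-1}$ at $x$ and $y$, so $\eta_t=\eta_0\circ\sigma_t^{-1}$ is the exclusion process. With $\xi=\eta_0-\rho$ this gives
\begin{equation}\label{rep}
Y^N_t(f)=\frac1{\sqrt N}\sum_x\xi(x)f(\sigma_t(x))=\sqrt N\,\ip{\xi}{f\circ\sigma_t}_N.
\end{equation}
An independent permutation does not change the law of an i.i.d.\ family. Hence $\eta$ is stationary, and $\E Y^N_t(h)^2=\chi\|h\|_N^2$ for every $h:G^N\to\R$.

\subsection*{Main theorem and overview of the proof}
\begin{thm}[\citealp{vGRb}]\label{main}
The laws $\LL_N$ converge weakly on $D([0,T],(C^\infty)')$ to the law of a random element $Y$ of $C([0,T],(C^\infty)')$. This $Y$ is the stationary generalized Ornstein-Uhlenbeck process: it is centered Gaussian with covariance
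\begin{equation}\label{cov}
\E[Y_t(f)Y_s(g)]=\chi\ip{g}{S_{|t-s|}f},
\end{equation}
and for every $f\in C^\infty$ the processes
\begin{equation}\label{mp}
M^f_t=Y_t(f)-Y_0(f)-\int_0^tY_s(\Delta_Mf)\,\dd s,\qquad
N^f_t=(M^f_t)^2-2\chi t\int|\nabla f|^2\,\dd\overline V
\end{equation}
are martingales in the natural filtration $(\mathscr F_t)$ of $Y$.
\end{thm}

We quote two general criteria for weak convergence.
\begin{itemize}
\item[(B)] \citep[Theorem 15.5]{Bil} Let $X^N$ be random elements of $D([0,T],\R)$ such that $(X^N_0)_N$ is tight and
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\p\Big(\sup_{|t-s|\le\delta}|X^N_t-X^N_s|>\epsilon\Big)=0\quad\text{for all }\epsilon>0.
\]
Then $(X^N)_N$ is tight and every limit point has continuous paths almost surely.
\item[(M)] \citep[Theorems 4.1 and 5.3]{Mit} Let $E$ be a nuclear Fr\'echet space and let $X^N$ be random elements of $D([0,T],E')$. Suppose that $(X^N_\cdot(f))_N$ is tight in $D([0,T],\R)$ for each $f\in E$, and that all vectors $(X^N_{t_1}(f_1),\dots,X^N_{t_n}(f_n))$ converge in law. Then $X^N$ converges in law to a random element of $D([0,T],E')$.
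\end{itemize}
Propositions~\ref{fdd} and~\ref{tight} verify the two hypotheses of (M). The properties of the limit are then read off from~\eqref{cov}.

\section{Stirring process}\label{sec:stirring}
By~\eqref{rep}, the conditional covariance of $Y^N_s(g)$ and $Y^N_t(f)$ given the clocks is $\chi\ip{g\circ\sigma_s}{f\circ\sigma_t}_N$. We show that it has a deterministic limit and deduce that the field is asymptotically Gaussian.

\subsection*{The law of large numbers}
\begin{lemma}\label{dynkin}
For all $a,f:G^N\to\R$, the process
\[
m_t=\ip{a}{f\circ\sigma_t}_N-\ip af_N-\int_0^t\ip{a}{(\el^Nf)\circ\sigma_u}_N\,\dd u
\]
is a martingale, and $\E m_t^2\le 4tN^{-1}\|a\|_\infty^2\ip{f}{-\el^Nf}_N$.
\end{lemma}
\begin{proof}
Fix a permutation $\sigma$ and put $b=a\circ\sigma^{-1}$, so that $\ip a{f\circ\sigma}_N=\ip bf_N$. A ring of $\{x,y\}$ changes this quantity by $d_{xy}=N^{-1}(b(x)-b(y))(f(y)-f(x))$. Since the weights are symmetric,
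\begin{align*}
\frac12\sum_{x,y}c^N_{xy}d_{xy}&=\ip b{\el^Nf}_N=\ip a{(\el^Nf)\circ\sigma}_N,\\
\frac12\sum_{x,y}c^N_{xy}d_{xy}^2&\le\frac{2\|a\|_\infty^2}{N^2}\sum_{x,y}c^N_{xy}(f(y)-f(x))^2=\frac{4\|a\|_\infty^2}{N}\ip f{-\el^Nf}_N.
\end{align*}
By the first line, $m$ is the Dynkin martingale of a function of the finite Markov chain $(\sigma_t)$. Its second moment is the expected time integral of the left side of the second line \citep[Appendix 1, Lemma 5.1]{KL}.
\end{proof}

\begin{lemma}\label{lln}
For all $f,g\in C^\infty$ and $s,t\in[0,T]$,
\[
\ip{g\circ\sigma_s}{f\circ\sigma_t}_N\longrightarrow\ip g{S_{|t-s|}f}\quad\text{in }L^1(\p).
\]
\end{lemma}
\begin{proof}
By symmetry assume $s\le t$. The left side equals $\ip g{f\circ\sigma_t\circ\sigma_s^{-1}}_N$. The permutation $\sigma_t\circ\sigma_s^{-1}$ is the product of the transpositions made during $(s,t]$, so it has the law of $\sigma_{t-s}$. It therefore suffices to show that
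\[
R_t(f):=\ip g{f\circ\sigma_t}_N-\ip g{S_tf}\longrightarrow0\quad\text{in }L^1(\p).
\]
Suppose first that $\Delta_Mf=-\lambda f$. Lemma~\ref{dynkin} with $a=g$ and~\eqref{heat} give
\[
R_t(f)+\lambda\int_0^tR_u(f)\,\dd u=R_0(f)+\int_0^t\ip g{(\el^Nf-\Delta_Mf)\circ\sigma_u}_N\,\dd u+m_t.
\]
Permutations preserve $\|\cdot\|_N$, so the $L^1(\p)$ norm of the right side is at most
\[
\epsilon_N=|R_0(f)|+T\|g\|_N\|\el^Nf-\Delta_Mf\|_N+(\E m_T^2)^{1/2},
\]
which tends to $0$ by~\eqref{grid} and lemma~\ref{dynkin}. By Gronwall's inequality, $\E|R_t(f)|\le e^{\lambda t}\epsilon_N\to0$.

By linearity, $\E|R_t(h)|\to0$ for every finite linear combination $h$ of eigenfunctions. For general $f\in C^\infty$,
\[
|R_t(f)-R_t(h)|\le\|g\|_N\|f-h\|_N+\|g\|\,\|f-h\|\longrightarrow2\|g\|\,\|f-h\|,
\]
and $h$ can be chosen to make this as small as we like.
\end{proof}

\subsection*{The central limit theorem}
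\begin{prop}\label{fdd}
For all $f_1,\dots,f_n\in C^\infty$ and $t_1,\dots,t_n\in[0,T]$, the vector $(Y^N_{t_k}(f_k))_{k\le n}$ converges in law to a centered Gaussian vector with covariances $\chi\ip{f_k}{S_{|t_k-t_l|}f_l}$.
\end{prop}
\begin{proof}
By~\eqref{rep}, $\sum_kY^N_{t_k}(f_k)=N^{-1/2}\sum_x\xi(x)w(x)$ with $w=\sum_kf_k\circ\sigma_{t_k}$. The function $w$ depends only on the clocks and is bounded by the constant $\sum_k\|f_k\|_\infty$. The $\xi(x)$ are i.i.d.\ and independent of the clocks, and $\E e^{iu\xi(x)}=\exp(-\chi u^2/2+O(|u|^3))$ as $u\to0$. Multiplying over $x$, we get
\[
\E\Big[\exp\Big(i\sum_kY^N_{t_k}(f_k)\Big)\,\Big|\,(\sigma_t)_{t\le T}\Big]=\exp\Big(-\frac\chi2\|w\|_N^2+O(N^{-1/2})\Big),
\]
with a deterministic bound on the error. By lemma~\ref{lln}, $\|w\|_N^2$ converges in probability to $q=\sum_{k,l}\ip{f_k}{S_{|t_k-t_l|}f_l}$. By bounded convergence, the expectation of the display tends to $e^{-\chi q/2}$. Replacing $f_k$ by $\theta_kf_k$ with $\theta_k\in\R$ shows that the characteristic function of the vector converges to the required one.
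\end{proof}

\section{Tightness}\label{sec:tight}
We control the oscillation of the field on a short interval by its increment over that interval, which we already know to be asymptotically Gaussian.

\begin{prop}\label{tight}
For every $f\in C^\infty$ the sequence $(Y^N_\cdot(f))_N$ is tight in $D([0,T],\R)$, and its limit points have continuous paths almost surely.
\end{prop}
\begin{proof}
Fix $\epsilon>0$ and $\delta=T/n$, where $n$ is a positive integer. Put
\[
I=Y^N_\delta(f)-Y^N_0(f),\qquad A=\int_0^\delta|Y^N_u(\el^Nf)|\,\dd u,\qquad Z=(|I|-\epsilon)^++(A-\epsilon)^+.
\]
Let $\mathscr G_t$ be generated by $\xi$ and the clocks up to time $t$. Conditionally on $\xi$, we can apply lemma~\ref{dynkin} with $a=\xi$. In view of~\eqref{rep}, the martingale property gives for $t\le\delta$
\[
|Y^N_t(f)-Y^N_0(f)|=\Big|\E\Big[I-\int_t^\delta Y^N_u(\el^Nf)\,\dd u\,\Big|\,\mathscr G_t\Big]\Big|\le2\epsilon+\E[Z\,|\,\mathscr G_t].
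\]
Apply Doob's inequality to $\E[Z\,|\,\mathscr G_t]$ at the rational multiples of $\delta$ in $[0,\delta]$. Since $Y^N_\cdot(f)$ is right-continuous, we obtain
\begin{equation}\label{doob}
\p\Big(\sup_{t\le\delta}|Y^N_t(f)-Y^N_0(f)|>3\epsilon\Big)\le\frac{\E Z}{\epsilon}.
\end{equation}

By Cauchy-Schwarz, $\E(A-\epsilon)^+\le\E A^2/\epsilon\le\delta^2\chi\|\el^Nf\|_N^2/\epsilon$. The variable $I$ is bounded in $L^2(\p)$ uniformly in $N$. By proposition~\ref{fdd} it converges in law to a centered Gaussian $\zeta$, and $\E\zeta^2=2\chi\ip f{f-S_\delta f}\le2\chi\delta\|f\|\,\|\Delta_Mf\|$ by~\eqref{heat}. Hence
\[
\lim_{N\to\infty}\E(|I|-\epsilon)^+=\E(|\zeta|-\epsilon)^+\le\frac{\E\zeta^4}{\epsilon^3}=\frac{3(\E\zeta^2)^2}{\epsilon^3}.
\]
So the $\limsup$ in $N$ of~\eqref{doob} is at most $C\delta^2$, with $C$ independent of $\delta$. By stationarity the same holds on each of the $n$ intervals $[k\delta,(k+1)\delta]$. Two times at distance at most $\delta$ lie in the same or in adjacent intervals, so
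\[
\limsup_{N\to\infty}\p\Big(\sup_{|t-s|\le\delta}|Y^N_t(f)-Y^N_s(f)|>9\epsilon\Big)\le nC\delta^2=CT\delta.
\]
As $Y^N_0(f)$ converges in law, (B) applies.
\end{proof}

\section{Identification of the limit}\label{sec:limit}
It remains to put the two propositions together and to check the martingale problem.

\begin{proof}[Proof of theorem~\ref{main}]
By propositions~\ref{fdd} and~\ref{tight} and (M), $Y^N$ converges in law to a random element $Y$ of $D([0,T],(C^\infty)')$. The projections $y\mapsto y_\cdot(f)$ into $D([0,T],\R)$ are continuous, so each $Y_\cdot(f)$ is almost surely continuous by proposition~\ref{tight}. Thus, almost surely, all jumps $Y_t-Y_{t-}$ vanish on a countable dense subset of $C^\infty$, which means that $Y\in C([0,T],(C^\infty)')$. On $D([0,T],\R)$, evaluation at a fixed time is continuous at continuous paths. So the finite-dimensional distributions of $Y$ are the limits in proposition~\ref{fdd}, and $Y$ is centered Gaussian with covariance~\eqref{cov}. In particular it is stationary.

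The integral in~\eqref{mp} is a limit of Riemann sums, so $M^f$ and $Y$ are jointly centered Gaussian. For $r\le s\le t$ and $g\in C^\infty$, \eqref{cov} and~\eqref{heat} give
\[
\E\big[(M^f_t-M^f_s)Y_r(g)\big]=\chi\Big\langle g,\;S_{t-r}f-S_{s-r}f-\int_s^tS_{u-r}\Delta_Mf\,\dd u\Big\rangle=0.
\]
Hence $M^f_t-M^f_s$ is independent of $\mathscr F_s$, and $M^f$ is a martingale. Its increments are also stationary, so $v(t)=\E(M^f_t)^2$ satisfies $v(t)=nv(t/n)$ for all $n$. As $h\to0$, the integral $\int_0^hY_u(\Delta_Mf)\,\dd u$ is $O(h)$ in $L^2(\p)$, while
\[
\E(Y_h(f)-Y_0(f))^2=2\chi\ip f{f-S_hf}=2\chi h\ip f{-\Delta_Mf}+o(h).
\]
Therefore $v(h)=2\chi h\int|\nabla f|^2\,\dd\overline V+o(h)$, and letting $n\to\infty$ gives $v(t)=2\chi t\int|\nabla f|^2\,\dd\overline V$. Finally,
\[
\E\big[(M^f_t)^2-(M^f_s)^2\,\big|\,\mathscr F_s\big]=\E(M^f_t-M^f_s)^2=v(t)-v(s),
\]
so $N^f$ is a martingale as well.
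\end{proof}

\begin{rmk}
Because only~\eqref{grid} was used, the theorem also holds for grids whose graph Laplacians converge in mean square but not uniformly.
\end{rmk}

\end{document}
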